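\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{statement}{Statement}
\def\SP<#1>{\langle#1\rangle}
\def\eps{\varepsilon}

\begin{document}
\title{Inversion of the Kulish-Sklyanin reduction\\ for the Hirota-Ohta system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The squared eigenfunction constraint which maps the Kulish-Sklyanin vector NLS
hierarchy to the Hirota-Ohta hierarchy is shown to be surjective at all four
discretization levels. Every solution of the completely discrete system on a
box with the sum of sides $L$ is obtained from vectors with at most $2L-2$
components, and a generic one from vectors with $L$ components. Both bounds are
attained on the $L$-dimensional unit cube, where a generic solution has exactly
$2^{L-2}$ minimal preimages. Finitely many components suffice also for all
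smooth solutions on a box with one additional continuous variable. With two or
three continuous variables, the result holds for formal power series.\medskip

Key words: auxiliary linear problem, squared eigenfunction constraint,
Yang-Baxter map, discretization
\end{abstract}

\section{Introduction}

The Hirota-Ohta system \cite{HO} is a 3-dimensional integrable system with
Pfaffian soliton solutions. Its hierarchy is known also as the DKP hierarchy
\cite{JM} and the Pfaff lattice \cite{AHM}, and its completely discrete version
is due to Gilson, Nimmo and Tsujimoto \cite{GNT}. Linear problems for the
continuous flows were obtained in \cite{Kakei,T07}, and for Toda-like and
multicomponent extensions in \cite{T09,CD}.

Adler and Postnikov \cite{AP} gave linear problems for the systems with zero,
one, two and three discrete variables, and noticed that they have the shape of
the Nonlinear Schr\"odinger (NLS) hierarchy. Extending \cite{A00}, they showed
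that the scalar products of any solution of the Kulish-Sklyanin vector NLS
hierarchy \cite{KS} solve the Hirota-Ohta hierarchy. Like the analogous
constraints for the continuous and discrete KP equations \cite{KSS,WH}, this
reduction has served as a source of particular solutions, such as the
multi-solitons of \cite{GLMS}. As far as we know, the literature does not say
which solutions it produces. In this paper we prove the converse of the
Adler-Postnikov statement:
\begin{quote}
at each discretization level, \emph{every} solution of the Hirota-Ohta system
consists of the scalar products of a solution of the Kulish-Sklyanin hierarchy
with sufficiently many components.
\end{quote}
This explains the resemblance found in \cite{AP}: for a suitable scalar product
of the wave functions, the linear problems are the vector NLS equations. The
idea of trading one dimension for infinitely many NLS components goes back to
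Zakharov's work on the Benney equations \cite{Z}, see also \cite{EOR}, so the
continuous case may be expected. Our main results concern the discrete case,
where the inversion is explicit and the number of components is finite.

Section \ref{s:lin} recalls the equations. In Section \ref{s:disc} we invert
the reduction for the completely discrete system, and in Section \ref{s:N} we
estimate the number of components. Section \ref{s:cont} treats the remaining
three levels.

\section{Linear problems and the constraint}\label{s:lin}

We use the notation of \cite{AP}. Subscripts $x,y,t$ stand for derivatives and
subscripts $i,j,k$ of the fields for the shifts $n\mapsto n+e_i$, etc. All
quantities are real or complex. A scalar product is any symmetric bilinear
form; it can be made nondegenerate by factoring out its kernel. The linear
problems are
\begin{gather}
\label{y}
 \psi_y=\psi_{xx}+w\psi+2u\phi,\qquad -\phi_y=\phi_{xx}+w\phi+2v\psi,\\
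\label{t}
 \begin{aligned}
 \psi_t&=\psi_{xxx}+\tfrac32w\psi_x+\tfrac34(w_x+q)\psi+3u_x\phi,\\
 \phi_t&=\phi_{xxx}+\tfrac32w\phi_x+\tfrac34(w_x-q)\phi+3v_x\psi,
 \end{aligned}\\
\label{i}
 \psi_x=\psi_i+w^{(i)}\psi+u\phi_i,\qquad
 -\phi_{i,x}=\phi+w^{(i)}\phi_i+v_i\psi,\\
\label{ij}
 \psi_j=\psi_i+w^{(ij)}(\psi+u\phi_{ij}),\qquad
 \phi_j=\phi_i-w^{(ij)}(v_{ij}\psi+\phi_{ij}),
\end{gather}
with $w^{(ji)}=-w^{(ij)}\ne0$. The Hirota-Ohta hierarchy consists of their
compatibility conditions.

Fix parameters $\alpha^{(i)}=\alpha^{(i)}(n_i)$ such that
$\alpha^{(i)}(s)\ne\alpha^{(j)}(s')$ for $i\ne j$. They may be constant, and are
otherwise arbitrary. The Kulish-Sklyanin hierarchy is the system
(\ref{y})--(\ref{ij}) for vectors $\psi,\phi$, closed by the constraint
\begin{equation}\label{con}
\begin{gathered}
 u=-\SP<\psi,\psi>,\quad v=-\SP<\phi,\phi>,\quad w=4\SP<\psi,\phi>,\quad
 q=4\SP<\psi_x,\phi>-4\SP<\psi,\phi_x>,\\
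 w^{(i)}=\alpha^{(i)}+2\SP<\psi,\phi_i>,\quad
 w^{(ij)}=\frac{\alpha^{(i)}-\alpha^{(j)}}
 {1-2\SP<\psi,\phi_{ij}>+\SP<\psi,\psi>\SP<\phi_{ij},\phi_{ij}>}.
\end{gathered}
\end{equation}
We rely on the following result \cite[Statement 3]{AP}, see also \cite{A94}:
these vector equations are consistent, and the quantities (\ref{con}) satisfy
the Hirota-Ohta hierarchy.

Conversely, let a solution of the Hirota-Ohta system at some level be given. A
\emph{lift} of it is a vector solution of the corresponding linear problems such
that (\ref{con}) holds for all coefficients occurring in them. Thus a lift
solves the Kulish-Sklyanin equations. The dimension of the vector space is
denoted by $N$.

The discrete equations are considered on a box
\[
 \Pi=\{n\in\mathbb Z^m:\ 0\le n_i\le\ell_i\},\qquad m\ge2,\quad \ell_i\ge1,
 \quad L=\ell_1+\dots+\ell_m.
\]
The \emph{height} of a vertex is $|n|=\sum n_i$. An elementary face has the
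\emph{bottom} $n$ and the \emph{top} $n+e_i+e_j$. A \emph{path} is a monotone
lattice path from $0$ to $\ell$, and its \emph{data} are the $L$ pairs
$(\psi,\phi_i)$ on its edges. Equations (\ref{ij}) recompute the data when the
path is flipped across a face; they do not involve $\phi(0)$ and $\psi(\ell)$.

Compatibility of (\ref{ij}) means that the flips satisfy the Yang-Baxter
identity on each elementary cube. As for words in the symmetric group, two
sequences of flips with the same endpoints are related by this identity,
cancellations and commutations of disjoint flips. Hence any data on a path
extend uniquely to a solution on $\Pi$, and the scalar solutions form a space of
dimension $2L$.

In the variables $u=f/h$, $v=g/h$, $w^{(ij)}=hh_{ij}/(h_ih_j)$, $i<j$, the
compatibility conditions become the system of \cite{GNT}, see \cite{AP}:
\begin{equation}\label{GNT}
\begin{aligned}
 fh_{ijk}&=f_ih_{jk}-f_jh_{ik}+f_kh_{ij},\\
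 hg_{ijk}&=h_ig_{jk}-h_jg_{ik}+h_kg_{ij},\\
 fg_{ijk}&=h_ih_{jk}-h_jh_{ik}+h_kh_{ij},\qquad i<j<k.
\end{aligned}
\end{equation}
Let us check that every solution with $h\ne0$ gives a compatible problem, even
if $f$ and $g$ have zeros. Replace $\psi,\phi$ with $\psi/h,\phi/h$ and put
$a=(h_i,h_j,h_k)$, $b=(h_{jk},-h_{ik},h_{ij})$, $P=(\psi_i,\psi_j,\psi_k)$,
$Q=(\phi_{jk},-\phi_{ik},\phi_{ij})$. By the first two equations (\ref{GNT}),
the linear problem on a cube is solvable for the other six unknowns, with two
free parameters, provided that
\begin{alignat*}{2}
 a\times P&=b\psi+fQ,&\qquad b\cdot P+f\phi_{ijk}&=0,\\
 g_{ijk}\psi+a\cdot Q&=0,& b\times Q+g_{ijk}P+a\phi_{ijk}&=0.
\end{alignat*}
If $fg_{ijk}=a\cdot b$ and $f\ne0$, the second line follows from the first. So
this system in eight unknowns has rank at most 4 on the whole irreducible
quadric $fg_{ijk}=a\cdot b$. The solution space on the cube therefore has the
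maximal possible dimension 6, which is the compatibility.

\section{Completely discrete system}\label{s:disc}

\begin{statement}\label{st:disc}
Every solution of the discrete Hirota-Ohta system on $\Pi$ has a lift with
$N\le2L-2$. Every solution on $\mathbb Z^m$ has a lift in a space of at most
countable dimension.
\end{statement}

\begin{proof}
Let $E$ be dual to the space of scalar solutions of (\ref{ij}) on $\Pi$. The
values $\psi(n),\phi(n)$ are vectors of $E$ which satisfy (\ref{ij}), and the
scalar solutions are linear forms on $E$. We need a scalar product on $E$ such
that, on every face,
\begin{equation}\label{face}
\begin{gathered}
 \SP<\psi,\psi>=-u,\qquad \SP<\phi_{ij},\phi_{ij}>=-v_{ij},\\
 2\SP<\psi,\phi_{ij}>=1+uv_{ij}-\frac{\alpha^{(i)}-\alpha^{(j)}}{w^{(ij)}}.
\end{gathered}
\end{equation}
These conditions are linear in the scalar product, although there are in
general many more of them than unknowns. We solve them by symmetric products of
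scalar solutions,
\[
 (\eps\eta)(\chi,\chi')=\tfrac12\bigl(\eps(\chi)\eta(\chi')+\eta(\chi)\eps(\chi')\bigr).
\]

\emph{Solutions attached to heights.} Fix a path $\gamma$. Suppose that a scalar
solution has $\phi=0$ on the coordinate axes and $\psi=0$ at the vertices of
$\gamma$ of heights less than $k$, where $k\le L-1$. We claim that $\psi=0$ for
$|n|<k$, that $\phi=0$ for $|n|\le k+1$, and that $\psi$ is constant for
$|n|=k$.

For $k=0$ this is clear. If it holds for $k-1$, then $\psi$ is constant at
height $k-1$ and so vanishes there. A vertex of height $k+1$ off the axes is the
top of a face, and the second equation (\ref{ij}) gives $\phi=0$ at it. The
first equation then gives $\psi_j=\psi_i$ on all faces with bottoms of height
$k-1$. These faces connect all vertices of height $k$, which proves the claim.

In particular, the $L$ values of $\phi$ on the axes and the $L$ values of $\psi$
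on $\gamma$ determine a solution. By dimension, they can be prescribed
arbitrarily. For $0\le k\le L-2$, let $\eps^k$ be the solution for which they
all vanish, except for $\psi=1$ at height $k$. On a face with the bottom of
height $r$, the claim and the second equation (\ref{ij}) give
\[
 \bigl(\eps^k(\psi),\eps^k(\phi_{ij})\bigr)=
 \begin{cases}(0,0),&r<k,\\ (1,-v_{ij}),&r=k.\end{cases}
\]
The form of (\ref{ij}) is preserved by the reflection $n\mapsto\ell-n$,
$\psi\leftrightarrow\phi$, $u\leftrightarrow v$. It yields solutions $\delta^k$,
$0\le k\le L-2$, such that
\[
 \bigl(\delta^k(\psi),\delta^k(\phi_{ij})\bigr)=
 \begin{cases}(0,0),&r>k,\\ (-u,1),&r=k.\end{cases}
\]
Consequently, the form $\sum_k\eps^k\delta^k$ gives the values $-u$, $-v_{ij}$
and $1+uv_{ij}$ to the left-hand sides of (\ref{face}). We note for later use
that the forms $\eps^k\delta^{k'}$ with $k'<k$ give them zero values.

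\emph{Solutions attached to walls.} A \emph{wall} $W=(i,s)$, $0\le s<\ell_i$, is
the set of edges leading from $n_i=s$ to $n_i=s+1$. Put
$\alpha_W=\alpha^{(i)}(s)$. Take a path through the highest vertex of the
sub-box $n_i\le s$. Prescribe zero data up to this vertex, including $\psi=0$ at
it, and $\phi\ne0$ at the next vertex. We get a solution $\eps^W$ which vanishes
for $n_i\le s$. The reflection gives a solution $\eta^W$ which vanishes for
$n_i>s$ and has $\psi\ne0$ at the beginning of some edge of $W$. On a face
$(ij)$ containing edges of $W$, equations (\ref{ij}) reduce to
\[
 \eps^W(\phi_i)=w^{(ij)}\eps^W(\phi_{ij}),\qquad
 \eta^W(\psi_j)=w^{(ij)}\eta^W(\psi).
\]
Therefore $\eta^W(\psi)\eps^W(\phi_i)$ has the same nonzero value on all edges
of $W$, and we normalize it to 1.

The supports of $\eps^W$ and $\eta^W$ are disjoint, so $\eps^W\eta^W$ vanishes
on all pairs $(\psi,\psi)$ and $(\phi,\phi)$. The number
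$2(\eps^W\eta^W)(\psi,\phi_{ij})$ equals $1/w^{(ij)}$ if $W$ contains the
$i$-edges of the face, $-1/w^{(ij)}$ if it contains the $j$-edges, and 0
otherwise. Thus all conditions (\ref{face}) are satisfied by
\begin{equation}\label{main}
 \SP<\,\cdot\,,\cdot\,>=\sum_{k=0}^{L-2}\eps^k\delta^k-\sum_W\alpha_W\,\eps^W\eta^W.
\end{equation}

\emph{The dimension.} Let $E_0\subset E$ be spanned by the data on $\gamma$
except for the first $\phi$ and the last $\psi$. A flip only adds multiples of
$\psi$ at a bottom and of $\phi$ at a top. By induction, all $\psi(n)$ with
$|n|\le L-2$ and all $\phi(n)$ with $|n|\ge2$ lie in $E_0$. These include all
vectors in (\ref{face}). Projecting the solution to $E_0$ along the two omitted
vectors, we obtain a lift of dimension $2L-2$.

\emph{The whole lattice.} Now let $E$ be generated by the symbols
$\psi(n),\phi(n)$, $n\in\mathbb Z^m$, subject to (\ref{ij}). Conditions
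(\ref{face}) prescribe the values of a linear functional on some elements of
$S^2E$. Such a functional exists if these values respect every finite linear
relation between the elements. Each relation follows from finitely many
equations (\ref{ij}), so it holds already on a finite box, where it is respected
by (\ref{main}).
\end{proof}

\section{Number of components}\label{s:N}

In this section all quantities are complex. The first $\phi$ and the last $\psi$
on $\gamma$ can be changed freely without affecting the coefficients. We count
lifts up to these changes and isometries. A lift then defines a scalar product
on $E_0$ satisfying (\ref{face}), and the least possible $N$ is the least rank
of such a product.

Let $\mathcal H$ be the variety of compatible sets of coefficients of (\ref{ij})
on $\Pi$. Identify $E_0$ with $\mathbb C^{2L-2}$ by means of the data on
$\gamma$. Let $\mathcal G$ be the set of Gram matrices of these data for which
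the Kulish-Sklyanin equations meet no zero denominator on $\Pi$. It is Zariski
open and contains 0. The constraint defines a regular map
$\pi:\mathcal G\to\mathcal H$, which is onto by Statement \ref{st:disc}. Hence
$\mathcal H$ is irreducible, and we may speak of a generic solution, meaning one
from a nonempty Zariski open set. Put $F=\sum_{i<j}\ell_i\ell_j$.

\begin{statement}\label{st:N}
(a) For a generic solution on $\Pi$, the least number of components of a lift
satisfies
\[
 N\le L,\qquad N(4L-3-N)\ge6F.
\]
(b) Let $\Pi=\{0,1\}^L$. A generic solution has no lift with $N<L$ and has
exactly $2^{L-2}$ lifts with $N=L$. Some solutions have no lift with $N<2L-2$.
\end{statement}

For example, the generic solution of (\ref{GNT}) on a cube with side $\ell$ in
$\mathbb Z^3$ needs between $(6-3\sqrt2)\ell$ and $3\ell$ components.

\begin{proof}
\emph{The lower bound.} We first show that the linear system (\ref{face}) has
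rank at least $3F$ at a generic point of $\mathcal H$. By semicontinuity, one
example is enough. Take $u=v=0$ and $w^{(ij)}=\beta^{(i)}-\beta^{(j)}$, where
the numbers $\beta_W=\beta^{(i)}(s)$ are pairwise distinct. Let $P_n(z)$ be the
product of $z-\beta_W$ over the walls between $0$ and $n$. Then
$(\psi,\phi)=(P_n(z),0)$ and $(0,1/P_n(z))$ solve (\ref{ij}). The space $E_0$ is
the direct sum of the span $E^\psi$ of its vectors $\psi$ and the span $E^\phi$
of its vectors $\phi$. The three kinds of conditions (\ref{face}) concern three
different blocks of the Gram matrix. In each block we select $F$ independent
conditions, indexed by the pairs of walls $(i,s)$, $(j,s')$ with $i<j$.

For the first block, take the bottom $n$ obtained from $\ell$ by setting
$n_i=s$, $n_j=s'$. Let $U=(a,r)$, $U'=(b,r')$, $a<b$, be another pair of walls.
Then $P_n(\beta_U)P_n(\beta_{U'})\ne0$ exactly when $a=i$, $b=j$, $r\ge s$,
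$r'\ge s'$. This matrix of values is triangular with nonzero diagonal, so the
$F$ squares $\psi(n)^2$ are independent. The reflection gives $F$ independent
squares $\phi(n)^2$.

For the mixed block, take the face $(ij)$ whose bottom has $n_i=s$, $n_j=s'$,
$n_k=\ell_k$ for $i<k<j$, and the other coordinates zero. In the function
$P_n(z)/P_{n+e_i+e_j}(z')$, set $z=\beta_U$ and take the residue at
$z'=\beta_{U'}$. A nonzero result requires $(b,r')\le(j,s')$ and
$(a,-r)\le(i,-s)$ in the lexicographic order, and the result is nonzero when
both are equalities. So this matrix is triangular too.

The fibres of $\pi$ are the affine spaces defined by (\ref{face}), and therefore
$\dim\mathcal H\ge3F$. The symmetric matrices of size $2L-2$ and rank at most
$N\le2L-2$ form a variety of dimension $N(4L-3-N)/2$. Its image can be dense in
$\mathcal H$ only if $N(4L-3-N)\ge6F$.

\emph{The upper bound.} Let $\mathcal U$ consist of those $G\in\mathcal G$ for
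which
\begin{itemize}
\item the solutions $\delta^0,\dots,\delta^{L-2},\eps^0,\dots,\eps^{L-2}$,
constructed for $\pi(G)$, form a basis of $E_0^*$;
\item in this ordered basis, all principal minors of $G$ of orders $L-1$ and $L$
formed by consecutive rows are nonzero.
\end{itemize}
This set is open. The first condition holds at $G=0$: there $u=v=0$, the forms
$\eps^k$ vanish on $E^\phi$ and are triangular on $E^\psi$, and similarly for
$\delta^k$. Let $G_1$ have the unit matrix in the basis corresponding to $G=0$.
The matrix of $\tau G_1$ in its own basis, divided by $\tau$, tends to the unit
matrix as $\tau\to0$. So $\mathcal U$ is nonempty, and $\pi(\mathcal U)$
contains a dense open subset of $\mathcal H$.

Let $G\in\mathcal U$. Adding the forms $\eps^k\delta^{k'}$, $k'<k$, preserves
(\ref{face}). In the chosen basis, these forms change arbitrarily all entries at
distance $L$ or more from the diagonal, and no others. We have arrived at a band
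completion problem of a well-studied type \cite{GKW}. It has exactly $2^{L-2}$
solutions of rank $L$, as we now show.

We look for vectors $Y_1,\dots,Y_{2L-2}\in\mathbb C^L$ with the prescribed
scalar products inside the band. The first $L$ of them exist and are unique up
to an isometry. Given $Y_1,\dots,Y_r$, the vectors $Y_{r-L+2},\dots,Y_r$ span a
nondegenerate hyperplane, and the projection of $Y_{r+1}$ to it is prescribed.
The square of the normal component is the ratio of two nonzero minors, of orders
$L$ and $L-1$. So there are exactly two choices of $Y_{r+1}$. They have
different scalar products with $Y_{r-L+1}$, which lies off the hyperplane. There
are $L-2$ such steps. This proves (a).

\emph{The unit cube.} Here $F=L(L-1)/2$. For a generic solution, the affine
space (\ref{face}) has dimension at most
\[
 (L-1)(2L-1)-3F=\tfrac12(L-1)(L-2).
\]
This is the number of forms $\eps^k\delta^{k'}$ with $k'<k$. Hence the band
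completions exhaust all lifts. They all contain the same nonzero minor of order
$L$, and $2^{L-2}$ of them have rank $L$.

Finally, take the example above with $\beta_W=\alpha_W/2$. Conditions
(\ref{face}) read $\SP<\psi,\psi>=\SP<\phi_{ij},\phi_{ij}>=0$ and
$\SP<\psi,\phi_{ij}>=-1/2$. Since $\dim E^\psi=L-1$, the $F$ independent squares
span $S^2E^\psi$, so $E^\psi$ is isotropic for every lift. The relation
$\phi_{ij}=(\phi_i-\phi_j)/w^{(ij)}$ gives by induction
$\SP<\psi(n),\phi(n')>=0$ whenever $n'\ge n$ and $|n'|-|n|\ge3$. In the data on
$\gamma$, the pairing of $E^\psi$ with $E^\phi$ is therefore triangular, with
$-1/2$ on the diagonal. Thus every lift has rank $2L-2$.
\end{proof}

\section{Systems with continuous variables}\label{s:cont}

Let the coefficients of (\ref{i}), (\ref{ij}) on $\Pi$ be smooth functions of
$x$ on an interval. Compatibility now means, in addition, that every flip takes
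equations (\ref{i}) on the old path to those on the new path, identically in the
wave functions. For $m=2$ this is the Hirota-Ohta system with two discrete
variables.

\begin{statement}\label{st:x}
Every smooth solution of the compatibility conditions of (\ref{i}), (\ref{ij})
on $\Pi$ has a smooth lift with $N\le4L+4$, defined on the whole interval.
\end{statement}

\begin{proof}
Let $X$ be the column of data on $\gamma$, and let $Z$ be the column obtained by
appending $\phi(0)$ and $\psi(\ell)$. Equations (\ref{i}) on $\gamma$ read
$X_x=AZ$. We first construct a Gram matrix $G(x)$ of $Z$ for which (\ref{con})
holds.

The wall solutions are defined as before. For $\eps^W$, we start from
$\phi(0)=0$ and move up the path, finding $\phi_i$ from the second equation
(\ref{i}), a linear ODE, and $\psi_i$ from the first one. For $\eta^W$, we move
down. On an edge of $W$ we have $\eta^W(\psi)_x=w^{(i)}\eta^W(\psi)$ and
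$\eps^W(\phi_i)_x=-w^{(i)}\eps^W(\phi_i)$. So the normalization
$\eta^W(\psi)\eps^W(\phi_i)=1$ can be made for all $x$ at once. Then
$2(\eps^W\eta^W)(\psi,\phi_j)$ equals 1 on the edges of $W$ and 0 on all other
edges.

The first sum in (\ref{main}) is replaced by a residue of formal Baker-Akhiezer
functions, as is customary in the Sato theory. Let $\psi^\pm,\phi^\pm$ be
Laurent series in $z^{-1}$ with smooth coefficients which solve the linear
problems with $\partial_x\pm z$ in place of $\partial_x$. The compatibility uses
only the Leibniz rule, so it remains valid for them. The operators
$\partial_x\pm z\pm w^{(i)}$ are invertible on such series. Starting from
$\psi^+(0)=1$, $\phi^+(0)=0$ and moving up, we find from (\ref{i})
\[
 \psi^+=z^{|n|}(1+\mu z^{-1}+\dots),\qquad
 \phi^+=-vz^{|n|-2}+\dots,\qquad \mu_i=\mu-w^{(i)},
\]
the formula for $\phi^+$ being valid for $n\ne0$. Starting from $\psi^-(\ell)=0$,
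$\phi^-(\ell)=z^{-L}(1-\mu(\ell)z^{-1})$ and moving down, we find
\[
 \phi^-=z^{-|n|}(1+\nu z^{-1}+\dots),\qquad
 \psi^-=-uz^{-|n|-2}+\dots,\qquad \nu_i=\nu+w^{(i)},
\]
the formula for $\psi^-$ being valid for $n\ne\ell$. It follows that $\mu+\nu=0$
everywhere. Put
\[
 G_\infty(\chi,\chi')=\tfrac12\operatorname{res}\,z\,(\chi^+\chi'^-+\chi^-\chi'^+),
\]
where res is the coefficient of $z^{-1}$. The expansions give
\begin{gather*}
 G_\infty(\psi,\psi)=-u,\qquad G_\infty(\phi,\phi)=-v,\\
 2G_\infty(\psi,\phi_i)=\mu+\nu_i=w^{(i)},\qquad
 2G_\infty(\psi,\phi_{ij})=1+uv_{ij}.
\end{gather*}
Hence $G=G_\infty-\sum_W\alpha_W\eps^W\eta^W$ satisfies (\ref{con}) for
$u,v,w^{(i)},w^{(ij)}$. The terms $\pm z$ cancel when the products are
differentiated, so the blocks of $G$ obey
\begin{equation}\label{Gx}
 (G_{XX})_x=AG_{ZX}+G_{XZ}A^T.
\end{equation}

It remains to realize $G(x)$ by vectors in a fixed space. The matrix
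$\widehat G=\bigl(\begin{smallmatrix}G&1\\1&0\end{smallmatrix}\bigr)$ of size
$4L+4$ is invertible for all $x$. Choose a smooth skew-symmetric matrix $K$ such
that the first $2L$ rows of $M=(\frac12\widehat G_x+K)\widehat G^{-1}$ are
$(A,0)$. This prescribes the first $2L$ rows of $K$, and is possible because
their diagonal block is skew-symmetric by (\ref{Gx}). Then
$\widehat G_x=M\widehat G+\widehat GM^T$. If $R_x=MR$ and $R(x_0)=1$, then
$R\widehat G(x_0)R^T=\widehat G(x)$, since both sides solve the same linear ODE.
For the constant scalar product $\widehat G(x_0)$, the first $2L+2$ rows of $R$
are vectors $Z$ with the Gram matrix $G$ and $X_x=AZ$. The flips extend them to
the required lift.
\end{proof}

Two levels remain. The compatibility of (\ref{y}) and (\ref{t}) is the original
Hirota-Ohta system
\begin{equation}\label{HO}
\begin{aligned}
 -2u_t&=u_{xxx}-3u_{xy}+3wu_x-3qu,\\
 -2v_t&=v_{xxx}+3v_{xy}+3wv_x+3qv,\\
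 4w_t&=w_{xxx}-24(uv)_x+6ww_x+3q_y,\qquad q_x=w_y.
\end{aligned}
\end{equation}
For (\ref{y}) and (\ref{i}), put $\theta=w^{(i)}$, express $\psi_i$ and $\phi$
from (\ref{i}) and substitute them into (\ref{y}). This gives the conditions
\begin{equation}\label{HOi}
\begin{aligned}
 \theta_y&=(\theta_x+\theta^2+w-2uv_i)_x,\\
 v_{i,y}&=2v-v_{i,xx}-2(\theta v_i)_x-2v_i(\theta^2+w-uv_i),\\
 w_i&=w+2\theta_x,\\
 2u_i&=u_{xx}-u_y-2(\theta u)_x+2u(\theta^2+w_i-uv_i).
\end{aligned}
\end{equation}

\begin{statement}\label{st:formal}
Every solution of (\ref{HO}) in formal power series in $x,y,t$, and every
solution of (\ref{HOi}) for $n_i\ge0$ in formal power series in $x,y$, has a
formal lift in a space of countable dimension.
\end{statement}

\begin{proof}
A formal solution of (\ref{HO}) is determined by $u,v,w$ at $t=0$ and $q$ at
$x=0$. Take a vector space whose basis consists of the derivatives
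$\partial_x^a\psi$, $\partial_x^a\phi$ at the origin. For any scalar product,
these initial data define a formal solution of the Kulish-Sklyanin $y$- and
$t$-flows. It suffices to match the Taylor coefficients which determine the
solution of (\ref{HO}).

Give the weights $1,1,1,2,3$ to $\psi,\phi,\partial_x,\partial_y,\partial_t$.
The flows are homogeneous. So a Taylor coefficient of weight $k$ of $u,v,w$ or
$q$ is a linear function of the scalar products of weight $k$ plus a polynomial
in those of lower weights. Encode the product of an $a$-th and a $b$-th
derivative by $p^ap'^b$, and put $\sigma=p+p'$, $d=p-p'$. The linear parts are
read off from the linearized flows. Up to nonzero factors, they are
\begin{alignat*}{2}
 \partial_x^a\partial_y^bu,\ \partial_x^a\partial_y^bv:&\quad&
   &\sigma^a(\sigma^2+d^2)^b,\\
 \partial_x^a\partial_y^bw:&& &\sigma^{a+b}d^{\,b},\\
 \partial_y^b\partial_t^cq:&& &\sigma^{b+c}d^{\,b+1}(\sigma^2+3d^2)^c.
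\end{alignat*}
Here $u$ involves the products of type $\psi\psi$, $v$ those of type $\phi\phi$,
and $w,q$ those of type $\psi\phi$. Within each type, the terms of highest
degree in $d$ are distinct monomials. The linear parts are therefore
independent, and the scalar products can be chosen by induction on the weight.

For (\ref{HOi}), the same argument lifts the series $u,v,w$ at $n_i=0$. Suppose
that the fields at some site are lifted and that the $x$-derivatives of
$\psi,\phi$ at the origin are linearly independent. Adjoin a new basis vector
and take it as the value of $\phi_i$ at the origin. Under the constraint, the
second equation (\ref{i}) is a Riccati equation which determines $\phi_i$ at
$y=0$, and the first equation gives $\psi_i$. By the consistency of the
Kulish-Sklyanin hierarchy, the $y$-flow preserves these relations.

The scalar products of the new vector with
\begin{equation}\label{order}
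 \phi_i,\ \psi,\ \phi,\ \psi_x,\ \phi_x,\ \dots
\end{equation}
at the origin are at our disposal. By the Riccati equation, they enter the
Taylor coefficients $v_i,\theta,v_{i,x},\theta_x,v_{i,xx},\dots$ triangularly:
\begin{gather*}
 v_i=-\SP<\phi_i,\phi_i>,\qquad
 \partial_x^k\theta=2\SP<\partial_x^k\psi,\phi_i>+\dots,\\
 \partial_x^{k+1}v_i=2\SP<\partial_x^k\phi,\phi_i>+\dots,
\end{gather*}
where the dots involve only known quantities and earlier products. We can thus
match $\theta$ and $v_i$ at $y=0$. The first two equations (\ref{HOi}) then
imply that $\theta,v_i$ agree with the given series for all $y$, and the last
two give the same for $w_i,u_i$.

Finally, the vectors $\phi_i$, $\partial_x^{k+1}\phi_i$, $\partial_x^k\psi_i$
have the distinct leading terms $\phi_i$, $-\partial_x^k\phi$,
$\partial_x^{k+1}\psi$ in the order (\ref{order}). They are linearly
independent, and the induction continues.
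\end{proof}

\section{Concluding remarks}

We have shown that the reduction of \cite{AP} loses no solutions if the number
of components is left free. One consequence concerns the initial value problem
for (\ref{GNT}). These equations do not express $f_{ijk},g_{ijk},h_{ijk}$
through the other vertices of a cube, since $g_{ijk}$ occurs twice and $f_{ijk}$
does not occur at all. Statement \ref{st:disc} supplies unconstrained data
instead. All compatible sets of coefficients on a box are generated by the
explicit Kulish-Sklyanin recursion from a Gram matrix on one path, subject only
to the nonvanishing of denominators.

Several questions are not settled here. The bounds of Statement \ref{st:N} are
proved to be exact only for unit cubes and for parameters $\alpha^{(i)}$ fixed
in advance. For other boxes we do not know the exact generic value of $N$. The
bound in Statement \ref{st:x} is not claimed to be optimal, and Statement
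\ref{st:formal} asserts no convergence. For real solutions the scalar product is
in general indefinite, and it would be interesting to characterize those which
admit a Euclidean lift.

\end{document}
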